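\documentclass[12pt]{amsart}

\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bfF{\mathbf{F}}
\newcommand\bfHom{\mathbf{Hom}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{\mathfrak{m}}
\newcommand\aff{{\rm aff}}
\newcommand\ant{{\rm ant}}
\newcommand\gp{{\rm gp}}
\newcommand\kb{{\bar k}}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Spec{Spec}

\numberwithin{equation}{section}

\title[Representability from rigidity]
{Hom functors of algebraic groups: representability from rigidity}
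\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be an algebraic group and $H$ a locally algebraic group
over a field. Brion proved that the functor of morphisms
$\bfHom(G,H)$ is representable when $\cO(G)$ has finite dimension,
and only then if $H$ is not \'etale. He also proved that the functor
of homomorphisms $\bfHom_{\gp}(G,H)$ is representable when $G$ is
linearly reductive, with open conjugation orbits if $H$ is smooth.
We deduce both theorems from one short criterion, which builds the
representing scheme as a disjoint union of orbits. The proofs use
no structure theorem for $G$, and the first one applies to any
scheme of finite type in place of $G$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

Let $G$ be an algebraic group and $H$ a locally algebraic group
over a field $k$. Families of morphisms from $G$ to $H$ form a
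group functor $\bfHom(G,H)$. Families of homomorphisms form a
subfunctor $\bfHom_{\gp}(G,H)$, on which $H$ acts by conjugation.
There are two basic problems about these functors:

\begin{itemize}
\item
\emph{Representability}: decide when they are schemes.

\item
\emph{Rigidity}: when $\bfHom_{\gp}(G,H)$ is a scheme $M$, decide
whether
\begin{equation}\label{eqn:graph}
H \times M \longrightarrow M \times M,
\quad (h,f) \longmapsto (h f h^{-1}, f)
\end{equation}
is smooth. In that case all orbits are open.
\end{itemize}

For $H$ smooth and affine, Grothendieck solved both problems for
homomorphisms from groups of multiplicative type
\cite[Exp.~XI, 4.2, 5.1]{SGA3}, and Demazure proved representability
for homomorphisms from reductive groups \cite[Exp.~XXIV, 7.2.3]{SGA3}.
Margaux \cite{Margaux} studied rigidity for affine linearly reductive
groups. Results over more general bases are in \cite{Romagny} and
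\cite{BCT}. Over a field, Brion \cite{Brion} treated groups that need
not be affine. The purpose of this note is to give simpler proofs
of his two main theorems.

The first is \cite[Thm.~1]{Brion} when $X$ is an algebraic group.

\begin{thm}\label{thm:rep}
Let $X$ be a scheme of finite type and $H$ a locally algebraic group.
If $\dim_k \cO(X) < \infty$, then $\bfHom(X,H)$ is a locally
algebraic group. When $H$ is not \'etale, this condition is also
necessary.
\end{thm}

The proof in \cite{Brion} writes $G$ as the product of an anti-affine
subgroup and a finite subgroup, and then applies a version of the
rigidity lemma of \cite{SS}. Ours needs neither step.

Call an algebraic group, affine or not, \emph{linearly reductive} if
all its modules are semi-simple. The second theorem is
\cite[Thm.~2]{Brion}; see Remark \ref{rem:smooth} about the
smoothness of $H$.

\begin{thm}\label{thm:lred}
Suppose that the algebraic group $G$ is linearly reductive. For every
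locally algebraic group $H$, the functor $\bfHom_{\gp}(G,H)$ is a
separated scheme $M$ whose connected components are of finite type.
If $H$ is smooth, then so are $M$ and the morphism (\ref{eqn:graph}).
\end{thm}

Brion also gives a longer form of this result, which covers the
``semi-reductive'' groups \cite[Thm.~6.3]{Brion}. We prove that form
as well (Theorem \ref{thm:sred}).

In \cite{Brion}, representability is reduced to the cases of finite,
anti-affine and reductive groups. This uses the classification of
linearly reductive groups and the decompositions of Rosenlicht and
Levi, and the reductive case rests on Demazure's work. The simplest
earlier approach that we know is due to Cotner \cite{Cotner}. For $H$
algebraic, he proves representability for every $G$ such that $G^0$
does not surject onto the additive group. He replaces Demazure's
argument by the observation that a reductive group is generated by
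tori. His proof still takes as input the theorem of Grothendieck and
Raynaud on homomorphisms from tori, and Brion's arguments for
anti-affine groups.

In these works the scheme is constructed first, and its orbits are
studied afterwards. We proceed in the opposite order. Suppose that
$k$ is algebraically closed, that a connected algebraic group $\Gamma$
acts on one of our functors, and that every infinitesimal deformation
of a $k$-point comes from this action. Then the functor is the disjoint
union of the $\Gamma$-orbits (Proposition \ref{prop:orbits}). For
Theorem \ref{thm:rep}, $\Gamma$ is the neutral component of
$\bfHom(\Spec \cO(X),H)$, acting by translation. For Theorem
\ref{thm:lred} with $H$ smooth, it is $H^0$, acting by conjugation.
No case distinction on the source is needed, and the results on tori
and anti-affine groups come out as special cases.

What we contribute is this way of obtaining representability.
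The other ingredients have earlier sources. The link between
vanishing of $H^1$ and rigidity goes back to Weil \cite{Weil}, and
Lemma \ref{lem:lift} is the usual cocycle argument, as in
\cite[Exp.~III, IX]{SGA3} and \cite{Margaux}. A classical model for
recognizing a functor as an orbit is the scheme of maximal tori
\cite[Thm.~3.2.6]{Conrad}. Embeddings of connected algebraic groups
into smooth ones are used by Brion and Schr\"oer \cite{BS}; we prove
the version that we need in Lemma \ref{lem:embed}. Lemma
\ref{lem:gen}, which serves only for semi-reductive groups, is a
variant of Cotner's key argument.

Sections \ref{sec:fun} and \ref{sec:def} prove the elementary facts
that we need on Hom functors and on their infinitesimal points.
Section \ref{sec:rep} contains the criterion, and the descent from
an algebraic closure. Theorem \ref{thm:rep} is proved in Section
\ref{sec:proofrep}. Theorem \ref{thm:lred} and its longer form are
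proved in Section \ref{sec:prooflred}.

\medskip

\noindent
{\bf Notation and conventions.}
Schemes, products and tensor products are over $k$, and $\kb$ is an
algebraic closure. We put $X_R = X \times \Spec R$ for a $k$-algebra
$R$. If $X$ is of finite type, then $\cO(X_R) = \cO(X) \otimes R$.
A (locally) algebraic group is a group scheme (locally) of finite type.
Such a group $H$ is separated, and its neutral component $H^0$ is an
open irreducible algebraic subgroup \cite[Exp.~VIA]{SGA3}.
Subgroups are closed subgroup schemes.

A \emph{test algebra} is a finite-dimensional local $k$-algebra
$(A,\fm)$ with residue field $k$. A \emph{small extension} is a
surjection of test algebras $A \to A/I$ with $\fm I = 0$. For a
functor $\bfF$ and $f \in \bfF(A)$, we write $f_0$ for the reduction
of $f$ in $\bfF(k)$, and also for the image of that reduction in
$\bfF(A)$.

We use the following standard facts.

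\begin{enumerate}

\item[(S1)] \emph{Limits.} If $X$ is of finite type and $Y$ is locally
of finite type, then $R \mapsto \Hom(X_R,Y)$ commutes with filtered
colimits of $k$-algebras \cite[IV.8.8.2]{EGA}.

\item[(S2)] \emph{Descent.} Schemes are fpqc sheaves. A descent datum
relative to $\kb/k$ is effective if the scheme is covered by stable
affine open subsets \cite[6.1, Thm.~6]{BLR}. Being separated, affine,
smooth, or (locally) of finite type can be checked over $\kb$
\cite[IV.2.7.1, IV.17.7.3]{EGA}.

\item[(S3)] \emph{Infinitesimal criterion.} If $k = \kb$, a morphism
of schemes locally of finite type is smooth (resp.~\'etale) if and
only if it has the lifting property (resp.~the unique lifting
property) for small extensions \cite[IV.17.14.2]{EGA}.

\item[(S4)] \emph{Quotients.} If $Z$ is an algebraic subgroup of a
locally algebraic group $\Gamma$, then the fppf sheaf $\Gamma/Z$ is a
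separated scheme locally of finite type, and $\Gamma \to \Gamma/Z$ is
a $Z$-torsor. If $\Gamma$ is of finite type or smooth, then so is
$\Gamma/Z$ \cite[Exp.~VIA, \S 3]{SGA3}.

\end{enumerate}

\section{Hom functors}
\label{sec:fun}

For schemes $X$ and $Y$, the functor $\bfHom(X,Y)$ sends a scheme $S$
to $\Hom(X \times S,Y)$. By a \emph{Hom functor} we mean either
$\bfHom(X,H)$ or $\bfHom_{\gp}(G,H)$, where $X$ is of finite type,
$G$ is an algebraic group, and $H$ is a locally algebraic group.
By (S1) and (S2), Hom functors commute with filtered colimits of
algebras and are fpqc sheaves. Their formation commutes with field
extensions.

The results of this section are well known; compare
\cite[I.2.7.5, I.1.6.6]{DG} and \cite[\S 2]{Brion}.

\begin{lemma}\label{lem:closed}
Let $X$, $S$ be schemes and $W \subset X \times S$ a closed subscheme.
There is a closed subscheme $S' \subset S$ such that a morphism
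$T \to S$ factors through $S'$ if and only if
$X \times T \to X \times S$ factors through $W$.
\end{lemma}

\begin{proof}
We may assume that $S = \Spec R$. Cover $X$ by affine open subsets
$\Spec B_i$, and let $J_i \subset B_i \otimes R$ be the ideal of $W$.
A $k$-basis of $B_i$ is an $R$-basis of $B_i \otimes R$. Define $S'$
by the vanishing of all coordinates of all elements of the $J_i$.
\end{proof}

\begin{corollary}\label{cor:closed}
Let $H$ be a locally algebraic group, and $G$ an algebraic group.

\begin{enumerate}

\item[{\rm (i)}] The equality of two morphisms $X \times S \to H$ is a
closed condition on $S$. In particular, if two schemes $M$, $S$ map to
a Hom functor $\bfF$, then $M \times_{\bfF} S$ is a closed subscheme of
$M \times S$.

\item[{\rm (ii)}] $\bfHom_{\gp}(G,H)$ is closed in $\bfHom(G,H)$.

\item[{\rm (iii)}] If $H$ is a subgroup of $H'$, then
$\bfHom_{\gp}(G,H)$ is closed in $\bfHom_{\gp}(G,H')$.

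\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take for $W$ the preimage of the diagonal of $H$. For (ii),
apply (i) to $f(gg')$ and $f(g)f(g')$. For (iii), take for $W$ the
preimage of $H$.
\end{proof}

\begin{lemma}\label{lem:finite}
Assume that $k = \kb$. If $Y$ is a finite scheme and $H$ a locally
algebraic group, then $\bfHom(Y,H)$ is a locally algebraic group.
It is affine if $H$ is.
\end{lemma}

\begin{proof}
Taking products, we may assume that $Y$ has one point. If
$V \subset \bA^n$ is a closed subscheme, then $\bfHom(Y,V)$ is closed
in the affine space $\bfHom(Y,\bA^n)$ by Lemma \ref{lem:closed}.
Since $Y \times S$ and $S$ have the same underlying space, the
$\bfHom(Y,V)$ with $V$ affine and open in $H$ form an open covering
of the sheaf $\bfHom(Y,H)$.
\end{proof}

\section{Infinitesimal deformations}
\label{sec:def}

In this section, $G$ is an algebraic group, $H$ is a locally algebraic
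group, and $A \to A/I$ is a small extension. We write $H(X)$ for the
group $\Hom(X,H)$.

\begin{lemma}\label{lem:kernel}
For $X$ of finite type, there is an isomorphism of groups
\[ \ker\bigl( H(X_A) \to H(X_{A/I}) \bigr) \simeq
\cO(X) \otimes \Lie(H) \otimes I, \]
functorial in $X$. Conjugation by $f \in H(X_A)$ acts on this kernel
through $\Ad(f_0)$.
\end{lemma}

\begin{proof}
Let $V$ be an affine open neighborhood of the neutral element $e$
of $H$. An element of the kernel sends every point of $X_A$ to $e$,
so it factors through $V$. It is therefore an algebra homomorphism
\[ \cO(V) \longrightarrow \cO(X) \otimes A, \quad
\varphi \longmapsto \varphi(e) + \delta(\varphi), \]
where $\delta$ takes values in the square-zero ideal
$\cO(X) \otimes I$. Such a linear map is an algebra homomorphism
exactly when $\delta$ is a derivation at $e$. This gives the
bijection. It is additive because the differential of the
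multiplication of $H$ at $(e,e)$ is addition. Conjugation by $f$ acts
through its differential $\Ad(f)$, and this action depends only on
$f_0$ because $\fm I = 0$.
\end{proof}

A $G$-module $V$ is the same as a comodule over $\cO(G)$. A
\emph{cocycle} is an element $c \in \cO(G) \otimes V$ satisfying the
identity $c(gg') = c(g) + g \cdot c(g')$. We write $H^1(G,-) = 0$ if
every cocycle, in every $G$-module $V$, has the form
$c(g) = v - g \cdot v$ with $v \in V$.

\begin{lemma}\label{lem:H1}
If $G$ is linearly reductive, then $H^1(G_{\kb},-) = 0$.
\end{lemma}

\begin{proof}
Let $c$ be a cocycle in a $G_{\kb}$-module $V$. Since
$\cO(G_{\kb}) \otimes_{\kb} V = \cO(G) \otimes_k V$, we may view $V$
as a $G$-module over $k$, and $c$ as a cocycle of $G$. Let $G$ act on
$V \oplus k$ by $g \cdot (v,t) = (g \cdot v + t\, c(g),t)$. The
submodule $V$ has a complement, which is spanned by a fixed vector
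$(v,1)$. Then $c(g) = v - g \cdot v$.
\end{proof}

\begin{lemma}\label{lem:lift}
Assume that $H^1(G,-) = 0$ and that $H$ is smooth. Let
$f, f' \in \bfHom_{\gp}(G,H)(A)$. Then every $\bar h \in H(A/I)$ which
conjugates $f$ to $f'$ modulo $I$ lifts to an $h \in H(A)$ such that
$h f h^{-1} = f'$.
\end{lemma}

\begin{proof}
Lift $\bar h$ by smoothness, and conjugate $f$ by this lift. We may
then assume that $\bar h = e$, so that $f \equiv f'$ modulo $I$.
Let $G$ act on $V = \Lie(H) \otimes I$ through $\Ad \circ f_0$.
By Lemma \ref{lem:kernel}, the map $c(g) = f'(g) f(g)^{-1}$ is an
element of $\cO(G) \otimes V$. As $f$ and $f'$ are homomorphisms,
\[ c(gg') = c(g) \; f(g) \, c(g') \, f(g)^{-1}. \]
By the same lemma for $X = G \times G$, this says that $c$ is a
cocycle. So $c(g) = v - g \cdot v$ for some $v \in V$. Let $h$ be the
element of $\ker(H(A) \to H(A/I))$ corresponding to $v$. Then
$c(g) = h f(g) h^{-1} f(g)^{-1}$, that is, $f' = h f h^{-1}$.
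\end{proof}

\section{Representability: a criterion}
\label{sec:rep}

\subsection{Functors that are unions of orbits}
\label{subsec:orbits}

The following proposition is the main step.

\begin{proposition}\label{prop:orbits}
Assume that $k = \kb$. Let a connected algebraic group $\Gamma$ act on
a Hom functor $\bfF$, and suppose that
\begin{equation}\label{eqn:rigid}
f \in \Gamma(A) \cdot f_0 \quad
\text{for every test algebra $A$ and every $f \in \bfF(A)$.}
\end{equation}
Let $(f_j)_{j \in J}$ be representatives of the $\Gamma(k)$-orbits in
$\bfF(k)$, with stabilizers $\Gamma_j \subset \Gamma$. Then $\bfF$ is
represented by
\[ M = \coprod_{j \in J} \Gamma/\Gamma_j. \]
\end{proposition}

\begin{proof}
The $\Gamma_j$ are closed by Corollary \ref{cor:closed}(i), so $M$ is
a scheme locally of finite type by (S4). Since $\bfF$ is an fppf
sheaf, the orbit maps induce monomorphisms $\Gamma/\Gamma_j \to \bfF$.
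Together they define a morphism $u : M \to \bfF$.

For every test algebra $A$, the map $M(A) \to \bfF(A)$ is bijective.
Indeed, it is surjective by (\ref{eqn:rigid}). If two $A$-points of
$M$ have the same image, then so do their reductions. As
$(\Gamma/\Gamma_j)(k)$ maps onto the orbit $\Gamma(k) \cdot f_j$, both
points lie in the same $\Gamma/\Gamma_j$, and hence they are equal.

Now let $S$ be a scheme of finite type with a morphism to $\bfF$.
By Corollary \ref{cor:closed}(i), $P = M \times_{\bfF} S$ is a closed
subscheme of $M \times S$, so it is locally of finite type. We have
just seen that $P(A) \to S(A)$ is bijective for all test algebras $A$.
Thus $P \to S$ is \'etale by (S3), and bijective on $k$-points.

Such a morphism is an isomorphism. Its diagonal is an open immersion
whose image contains all closed points, so $P \to S$ is a
monomorphism. An \'etale monomorphism is an open immersion
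\cite[IV.17.9.1]{EGA}, and here the image contains all closed points
of $S$.

So $M(S) \to \bfF(S)$ is bijective for $S$ of finite type. Both functors
are Zariski sheaves and commute with filtered colimits of algebras.
Therefore $u$ is an isomorphism.
\end{proof}

\subsection{Descent to the ground field}
\label{subsec:descent}

Following \cite[\S 4.2]{Brion}, we say that a scheme locally of finite
type satisfies (FT) if its connected components are of finite type,
and (AFT) if they are also affine. Over $\kb$, we say that a scheme
satisfies (HS) if it is a disjoint union of closed subschemes of
homogeneous spaces $\Gamma/Z$, where the $\Gamma$ are connected
algebraic groups. This holds for locally algebraic groups, and for the
scheme $M$ of Proposition \ref{prop:orbits}. All three properties pass
to finite products and to closed subschemes.

\begin{proposition}\label{prop:descent}
Let $\bfF$ be a Hom functor such that $\bfF_{\kb}$ is represented by a
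scheme $\bar M$ satisfying {\rm (HS)}. Then $\bfF$ is represented by a
separated scheme $M$ satisfying {\rm (FT)}. If $\bar M$ satisfies
{\rm (AFT)}, then so does $M$.
\end{proposition}

\begin{proof}
This is the usual Galois descent argument. First, every finite set of
closed points of $\bar M$ lies in an affine open subset. It suffices
to check this for points $x_1, \ldots, x_r$ of $\Gamma/Z$. If
$V \subset \Gamma/Z$ is a non-empty affine open subset, then the sets
$\{ \gamma : \gamma x_i \in V \}$ are non-empty and open in the
irreducible scheme $\Gamma$. So they meet, and a translate of $V$
contains all the $x_i$.

The group $\Sigma = \Aut(\kb/k)$ acts on
$\bar M = \bfF \times \Spec \kb$ through the second factor. By (S1), any
closed point or affine open subscheme of $\bar M$ is defined, together
with its map to $\bfF$, over a finite extension of $k$. It therefore
has finitely many $\Sigma$-translates. Given a closed point $x$, choose
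an affine open subset containing $\Sigma x$, and intersect its
translates. As $\bar M$ is separated, this gives a $\Sigma$-stable
affine open neighborhood of $x$. These neighborhoods cover $\bar M$.

They are stable under the natural descent datum on $\bar M$, because
every point of $\Spec(\kb \otimes \kb)$ is given by a map
$a \otimes b \mapsto a \sigma(b)$ with $\sigma \in \Sigma$. By (S2),
$\bar M$ descends to a separated scheme $M$, locally of finite type.
The fpqc sheaves $M$ and $\bfF$ have isomorphic descent data, so they
are isomorphic.

Finally, let $C$ be a connected component of $M$. The projection
$C_{\kb} \to C$ is open and closed, so every connected component of
$C_{\kb}$ maps onto $C$. The fiber over a closed point is finite, so
there are finitely many such components. Thus $C_{\kb}$ is of finite
type, and it is affine if $\bar M$ satisfies (AFT). The same holds for
$C$ by (S2).
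\end{proof}

\section{Proof of Theorem \ref{thm:rep}}
\label{sec:proofrep}

Suppose that $\bfHom(X,H)$ is a locally algebraic group. By Lemma
\ref{lem:kernel} for the dual numbers, its Lie algebra is
$\cO(X) \otimes \Lie(H)$, so this space has finite dimension. If $H$
is not \'etale, then $\Lie(H) \neq 0$, and hence
$\dim \cO(X) < \infty$.

Conversely, suppose that $\dim \cO(X) < \infty$. By Propositions
\ref{prop:orbits} and \ref{prop:descent}, it suffices to find an
action satisfying (\ref{eqn:rigid}) when $k = \kb$. The scheme
$Y = \Spec \cO(X)$ is finite, so $\bfHom(Y,H)$ is a locally algebraic
group by Lemma \ref{lem:finite}. Let $\Gamma$ be its neutral
component. It acts on $\bfHom(X,H)$ by pull-back along $X \to Y$,
followed by left multiplication.

Let $A$ be a test algebra and $f \in H(X_A)$. The morphism
$f f_0^{-1} : X_A \to H$ restricts to the constant $e$ on $X$, which
has the same underlying space as $X_A$. So it takes values in an
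affine open neighborhood $V$ of $e$. It therefore factors through
\[ \Spec \cO(X_A) = \Spec (\cO(X) \otimes A) = Y_A, \]
and defines $\gamma : Y_A \to V$. The reduction $\gamma_0$ is the unique
factorization through $Y$ of the constant map $X \to V$, so
$\gamma_0 = e$. Thus $\gamma \in \Gamma(A)$ and $f = \gamma \cdot f_0$.
This proves (\ref{eqn:rigid}), and the theorem. \qed

\section{Proof of Theorem \ref{thm:lred}}
\label{sec:prooflred}

To treat targets that are not smooth, we embed them in smooth groups.
The construction uses the units of a group algebra, as does
B\'egueri's resolution of a finite commutative group scheme
\cite{Begueri}.

\begin{lemma}\label{lem:embed}
Every locally algebraic group $H$ is a subgroup of a smooth locally
algebraic group.
\end{lemma}

\begin{proof}
In characteristic $0$, the group $H$ is smooth by Cartier's theorem.
In characteristic $p$, let $N$ be the kernel of a sufficiently high
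iterate of the relative Frobenius morphism of $H$. Then $N$ is finite
and normal, and $H/N$ is smooth; this is
\cite[Exp.~VIIA, 8.3]{SGA3}, applied to $H^0$.

Let $B = \cO(N)^*$ be the group algebra of $N$, and $U$ its group of
units, so that $U(R) = (B \otimes R)^\times$. Then $U$ is smooth, being
open in an affine space. Sending a point of $N$ to evaluation at that
point defines a monomorphism of groups $\iota : N \to U$. The action of
$H$ on $N$ by conjugation induces an action on $U$ for which $\iota$ is
equivariant. Under this action, a point $n$ of $N$ acts as conjugation
by $\iota(n)$. It follows that
\[ N' = \{ (\iota(n)^{-1},n) : n \in N \} \subset U \rtimes H \]
is a finite subgroup which centralizes $U$ and is normalized by $H$.
So $N'$ is normal.

The group $H' = (U \rtimes H)/N'$ is an extension of $H/N$ by $U$, and
hence is smooth. The homomorphism $H \to U \rtimes H \to H'$ is finite,
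and its kernel $H \cap N'$ is trivial. So it is a closed immersion.
\end{proof}

\begin{proposition}\label{prop:lred}
Assume that $k = \kb$. Let $G$ be an algebraic group with
$H^1(G,-) = 0$, and $H$ a locally algebraic group.

\begin{enumerate}

\item[{\rm (i)}] If $H$ is smooth, then $\bfHom_{\gp}(G,H)$ is
represented by
\[ M = \coprod_f H^0/Z_{H^0}(f), \]
where $f$ runs over the homomorphisms $G \to H$ up to
$H^0(k)$-conjugacy, and $Z_{H^0}(f)$ is the centralizer of $f$.
Both $M$ and the morphism (\ref{eqn:graph}) are smooth.

\item[{\rm (ii)}] For any $H$, the functor $\bfHom_{\gp}(G,H)$ is
represented by a scheme satisfying {\rm (HS)}.

\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $A$ be a test algebra and $f \in \bfHom_{\gp}(G,H)(A)$. Start
from $e \in H(A/\fm)$, and apply Lemma \ref{lem:lift} to the pair
$(f_0,f)$ along the small extensions $A/\fm^{i+1} \to A/\fm^i$. This
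gives $h \in H(A)$ with $h_0 = e$ and $f = h f_0 h^{-1}$. As
$h \in H^0(A)$, condition (\ref{eqn:rigid}) holds for $\Gamma = H^0$.
Proposition \ref{prop:orbits} gives the description of $M$, which is
smooth by (S4). The lifting property (S3) for the morphism
(\ref{eqn:graph}) is exactly Lemma \ref{lem:lift}.

(ii) Embed $H$ in a smooth group by Lemma \ref{lem:embed}, and combine
(i) with Corollary \ref{cor:closed}(iii).
\end{proof}

\medskip \noindent
{\bf End of the proof of Theorem \ref{thm:lred}.}
By Lemma \ref{lem:H1}, Proposition \ref{prop:lred} applies to $G_{\kb}$
and $H_{\kb}$. Proposition \ref{prop:descent} then provides the scheme
$M$ over $k$, and the smoothness assertions descend by (S2). \qed

\medskip

We now turn to the longer form of the theorem. An algebraic group $G$
is \emph{semi-reductive} if $G^{\aff} = \Spec \cO(G)$ has a normal
reductive subgroup with finite quotient; reductive groups are smooth
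and connected. Such a group need not be linearly reductive in
characteristic $p$. Following the idea of \cite{Cotner}, we restrict
homomorphisms to subgroups which are.

\begin{lemma}\label{lem:gen}
Assume that $k = \kb$. Let $N$ be a smooth connected normal subgroup of
an algebraic group $G$ such that $Y = G/N$ is finite. Let
$G_1, \ldots, G_n$ be subgroups of $N$ such that the product map
$G_1 \times \cdots \times G_n \to N$ is surjective. Then for every
locally algebraic group $H$, there is a closed immersion
\[ \rho : \bfHom_{\gp}(G,H) \longrightarrow
\bfHom(Y,H) \times \prod_{i=1}^n \bfHom_{\gp}(G_i,H). \]
\end{lemma}

\begin{proof}
The morphism $G \to Y$ is smooth and surjective, and $Y$ is a disjoint
union of spectra of test algebras. So it has a section $s$, and
$(y,x) \mapsto s(y)x$ is an isomorphism of schemes $Y \times N \to G$.
Put $\rho(f) = (f \circ s, f|_{G_1}, \ldots, f|_{G_n})$.

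By generic flatness \cite[IV.6.9.1]{EGA}, the product map is flat over
a dense open subset $V$ of $N$. Let $\Omega \subset \prod G_i$ be the
preimage of $V$. The multiplication $V \times V \to N$ is flat, and it
is surjective because $N$ is irreducible. Hence
\[ \mu : E = Y \times \Omega \times \Omega \longrightarrow G, \quad
(y,g,g') \longmapsto s(y) \, g_1 \cdots g_n \, g'_1 \cdots g'_n \]
is faithfully flat.

Let $\xi = (a,f_1,\ldots,f_n)$ be an $S$-point of the target of $\rho$.
Define $\varphi : E \times S \to H$ by
\[ \varphi(y,g,g') =
a(y) \, f_1(g_1) \cdots f_n(g_n) \, f_1(g'_1) \cdots f_n(g'_n). \]
After any base change on $S$, a homomorphism $f$ with $\rho(f) = \xi$
must satisfy $f \circ \mu = \varphi$. By Corollary \ref{cor:closed}(i),
the equality of the two pull-backs of $\varphi$ to
$(E \times_G E) \times S$ defines a closed subscheme $S' \subset S$.
Over $S'$, descent gives a unique morphism $f : G \times S' \to H$ with
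$f \circ \mu = \varphi$. By Corollary \ref{cor:closed}(i) and (ii), the
conditions that $f$ is a homomorphism and that $\rho(f) = \xi$ define a
closed subscheme of $S'$. This subscheme is the fiber of $\rho$ over
$\xi$.
\end{proof}

The last proof needs two textbook results, which have not been used
so far.

\begin{enumerate}

\item[(S5)] For any algebraic group $G$, the map $q : G \to G^{\aff}$
is a faithfully flat homomorphism of algebraic groups. Its kernel
$G_{\ant}$ is smooth and connected, and $\cO(G_{\ant}) = k$
\cite[III.3.8.2]{DG}.

\item[(S6)] A reductive group over $\kb$ is a product $T_1 \cdots T_n$
of finitely many maximal tori. Indeed, the maximal tori have dense
union, and the subgroup that they generate is closed and is such a
product \cite[6.4.5, 7.6.4, 2.2.7]{Springer}.

\end{enumerate}

\begin{theorem}\label{thm:sred}
Suppose that the algebraic group $G$ is semi-reductive, and let $H$ be
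a locally algebraic group. Then $\bfHom_{\gp}(G,H)$ is a separated
scheme satisfying {\rm (FT)}, and even {\rm (AFT)} when $H$ is affine.
When $G$ is linearly reductive and $H$ is smooth, the morphism
(\ref{eqn:graph}) is smooth.
\end{theorem}

\begin{proof}
The last assertion is part of Theorem \ref{thm:lred}. For the others,
by Proposition \ref{prop:descent}, we may assume that $k = \kb$,
provided that we prove (HS) in place of (FT).

Let $L \subset G^{\aff}$ be a normal reductive subgroup with finite
quotient, and write $L = T_1 \cdots T_n$ as in (S6), with $n \geq 1$.
By (S5), the subgroups $N = q^{-1}(L)$ and $G_i = q^{-1}(T_i)$ satisfy
the hypotheses of Lemma \ref{lem:gen}. Since $\cO(G_{\ant}) = k$, the
group $G_{\ant}$ acts trivially on every module. So every $G_i$-module
is a $T_i$-module, and hence a direct sum of characters. Thus each
$G_i$ is linearly reductive. By Lemmas \ref{lem:finite} and
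\ref{lem:H1} and Proposition \ref{prop:lred}(ii), the target of $\rho$
is a scheme satisfying (HS). The same then holds for its closed
subfunctor $\bfHom_{\gp}(G,H)$.

Suppose that $H$ is affine. Then $H$ is a subgroup of some $\GL_m$, so
we may assume that $H = \GL_m$ by Corollary \ref{cor:closed}(iii).
The factor $\bfHom(Y,H)$ is affine by Lemma \ref{lem:finite}. A
homomorphism $G_i \to \GL_m$ is a sum of characters, with
multiplicities $m_1, \ldots, m_r$, say. Its orbit is
$\GL_m/(\GL_{m_1} \times \cdots \times \GL_{m_r})$. This is the
conjugacy class of a diagonal matrix, which is closed and hence affine.
By Proposition \ref{prop:lred}(i), the target of $\rho$ satisfies (AFT),
and therefore so does $\bfHom_{\gp}(G,H)$.
\end{proof}

\begin{remark}\label{rem:smooth}
The smoothness assertions of \cite{Brion} assume that $H$ is smooth.
This hypothesis appears in the abstract and in Theorem 6.3 there, but
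it is left out of the statement of Theorem 2 in the arXiv version.
It cannot be dropped: if $G$ is trivial, then $M = \Spec k$, and
(\ref{eqn:graph}) is the structure morphism of $H$.
\end{remark}

\end{document}
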